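\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZS}{\mathbb S}
\newcommand{\Id}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Optimal square function estimates for conical regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\De_1,\dots,\De_N$ be disjoint balls in $\ZS^{n-1}$ of arbitrary radii, and let $T_jf$ be a smooth Fourier projection of $f$ to the cone over $\De_j$. For all $n\ge2$ and $2\le p<\infty$, we determine the order of growth in $N$ of the best constant in
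\[
\Big\|\big(\sum_j|T_jf|^2\big)^{1/2}\Big\|_p\le C\|f\|_p .
\]
At the critical exponent $p=4$ it is $(\log N)^{1/2}$. This removes the equal-radius hypothesis from a theorem of Gan and Wu, and shows that their power of the logarithm cannot be lowered. We solve the same problem for sharp projections to $N$ disjoint sectors in the plane. In particular, the best constant in C\'ordoba's $L^4$ inequality is comparable to $\log N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a collection of disjoint regions in frequency space, and let $S_\sigma f$ be a smooth or sharp Fourier projection of $f$ to $\sigma\in\Sigma$. A basic problem of Littlewood--Paley theory is to find the best constant in
\begin{equation}\label{general}
\Big\|\big(\sum_{\sigma\in\Sigma}|S_\sigma f|^2\big)^{1/2}\Big\|_p\le C\|f\|_p .
\end{equation}
For intervals on the line and $2\le p<\infty$, Rubio de Francia \cite{RdF} showed that it is bounded independently of $\Sigma$. When the regions point in many directions, Besicovitch sets intervene as in Fefferman's work \cite{Fef}, and the constant grows with the number of directions; see \cite{Cor,KL,ADHPR}. We determine this growth for cones with vertex at the origin. Throughout, $N\ge3$.

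\subsection{First result}
Let $\De_1,\dots,\De_N$ be balls in $\ZS^{n-1}$ with radii $r_1,\dots,r_N$. Let $\psi_j$ be a smooth function supported in $\De_j$ with $|\nabla^k\psi_j|\le C_kr_j^{-k}$ for all $k\ge0$, and put
\[
T_jf=\big(\psi_j(\xi/|\xi|)\wh f(\xi)\big)^\vee .
\]
Gan and Wu \cite[Theorem 1.1]{GW} proved that, for disjoint balls of a common radius $\de$,
\begin{equation}\label{GW}
\Big\|\big(\sum_j|T_jf|^2\big)^{1/2}\Big\|_4\lesssim(\log\de^{-1})^{1/2}\|f\|_4 .
\end{equation}
Di Plinio and Parissis \cite[Theorem J]{DP} treated the same problem by time-frequency methods. The lower bound recorded in \cite{GW}, which comes from Besicovitch sets, is $(\log\de^{-1})^{1/4}$. In the plane, Accomazzo, Di Plinio, Hagelstein, Parissis and Roncal \cite[Theorem A]{ADHPR} allow arbitrary arcs. They obtain the optimal bound $(\log N)^{1/2-1/p}$ for $2\le p<4$, and the restricted type bound $(\log N)^{1/4}$ for $p=4$.

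These results leave open the power of the logarithm in the strong $L^4$ estimate and, for $n\ge3$, the case of unequal radii. Our first theorem settles both questions and covers all $2\le p<\infty$.

\begin{theorem}\label{smooth}
Let $n\ge2$, and let $\De_1,\dots,\De_N$ be disjoint, or boundedly overlapping, balls in $\ZS^{n-1}$ of arbitrary radii. Then for $2\le p<\infty$,
\[
\Big\|\big(\sum_j|T_jf|^2\big)^{1/2}\Big\|_p\lesssim_p A_p(N)\|f\|_p,\qquad
A_p(N)=\begin{cases}(\log N)^{\frac12-\frac1p},&2\le p<4,\\ (\log N)^{\frac12},&p=4,\\ N^{\frac12-\frac2p},&4<p<\infty.\end{cases}
\]
The order $A_p(N)$ is optimal for every $n$ and $p$.
\end{theorem}

This contains \eqref{GW}, since there $N\lesssim\de^{1-n}$. For $p<4$ the optimality is known from \cite{ADHPR}. For $p\ge4$ it follows from the next theorem.

\begin{theorem}\label{lower}
Let $N\ge100$ and let $\om_1,\dots,\om_N$ be equally spaced points on a great circle of $\ZS^{n-1}$. Let $\psi_j$ be any bounded function which equals $1$ within distance $1/(2N)$ of $\om_j$ and vanishes beyond distance $\pi/N$ from $\om_j$. Then the best constant in \eqref{general} for the operators $T_j$ is $\gtrsim(\log N)^{1/2}$ if $p=4$, and $\gtrsim_p N^{1/2-2/p}$ if $4<p<\infty$.
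\end{theorem}

\begin{remark}
Taking balls of radius $\de=1/N$, we see that the exponent $1/2$ in \eqref{GW} cannot be lowered, whichever bump functions are used. The exponent $1/4$ does hold if $\|f\|_4$ is replaced by the Lorentz norm $\|f\|_{L^{4,2}}$; see Remark \ref{lorentz}.
\end{remark}

\subsection{Second result}
We turn to the sharp projections
\[
S_jf=\big(\Id_{\De_j}(\xi/|\xi|)\wh f(\xi)\big)^\vee .
\]
For a partition of $\ZS^1$ into $N$ equal arcs, C\'ordoba \cite{Cor} proved \eqref{general} for $p=4$ with constant $O((\log N)^C)$, for an unspecified $C$. For arbitrary arcs and $2\le p<4$, the bound $(\log N)^{1-2/p}$ is proved in \cite{ADHPR}. We obtain the exact order.

\begin{theorem}\label{sharp}
Let $\De_1,\dots,\De_N$ be disjoint arcs of $\ZS^1$. Then for $2\le p<\infty$,
\[
\Big\|\big(\sum_j|S_jf|^2\big)^{1/2}\Big\|_p\lesssim_p B_p(N)\|f\|_p,\qquad
B_p(N)=\begin{cases}\log N,&p=4,\\ A_p(N),&p\ne4.\end{cases}
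\]
The order $B_p(N)$ is optimal for every $p$. For a partition of $\ZS^1$ into $N$ equal arcs, the best constant in $L^4$ is comparable to $\log N$.
\end{theorem}

Thus, in the worst case, sharp cutoffs cost more than smooth ones only at $p=4$.

In higher dimensions, following \cite{GW}, call an intersection of finitely many hemispheres a \emph{$\de$-regular polyhedron} if it lies between concentric balls of radii $c\de$ and $C\de$, where $c$ and $C$ are fixed. Its \emph{normals} are the poles of these hemispheres. The following corollary replaces the loss $\de^{-\e}$ in the sharp-cutoff theorem of \cite{GW} by a power of the logarithm.

\begin{corollary}\label{poly}
Let $0<\de<1/2$, and let $\{\De_j\}$ be disjoint $\de$-regular polyhedrons in $\ZS^{n-1}$ whose normals lie on $k$ great circles. Then
\[
\Big\|\big(\sum_j|S_jf|^2\big)^{1/2}\Big\|_4\lesssim_k(\log\de^{-1})^{k+1/2}\|f\|_4 .
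\]
\end{corollary}

\begin{remark}
We do not know the optimal power in Corollary \ref{poly} when $n\ge3$. The $L^8$ estimate for the light cone in \cite{GW} is not considered here.
\end{remark}

Both upper bounds come from one weighted estimate, Theorem \ref{weighted}. Its proof builds on several earlier ideas. Lemma \ref{L2} follows the scheme of Katz \cite{Katz}, in the form of the directional Carleson embedding theorems of \cite{ADHPR,DP}. A duality argument in its proof removes the power of $\log\log N$ that appears in \cite{ADHPR} for two-parameter families, and such families are needed for sharp cutoffs. Lemma \ref{Ls} is an almost orthogonality argument in the spirit of \cite{ASV} and of the high-low method in \cite{GW}. Lemma \ref{heat} is a relative of the weighted inequalities in \cite{CWW}, proved by the heat flow method as in \cite{PV}. Our examples at $p=4$ are modelled on the test function $|x|^{-1}$ for directional maximal operators; see \cite[Section 2]{DPs}.

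Section \ref{sec2} reduces Theorem \ref{smooth} to the weighted estimate, which is proved in Section \ref{sec3}. Section \ref{sec4} treats the sharp cutoffs. The lower bounds are in the Appendix.

\medskip
\noindent\textbf{Notation.} We write $L=\log N$ and $\langle u\rangle_E=|E|^{-1}\int_Eu$. Implicit constants may depend on $n$, on the bounds for bump functions and overlaps, and on parameters shown as subscripts. They never depend on $N$. By density, we take $f$ to be a Schwartz function in the theorems.

\section{The reduction to a weighted estimate}\label{sec2}

Put $d=n-1$ and $x=(x',x_n)$. For $c\in\R^d$ let $\pi_c(x)=x_n+c\cdot x'$. A \emph{plate of slope $c$} is a set
\[
P=\{x:\ x'\in I_P,\ \pi_c(x)\in J\},
\]
where $I_P\subset\R^d$ is a closed axis-parallel cube and $J$ is a closed interval. The sizes of $I_P$ and $J$ are unrelated.

\begin{definition}
An \emph{$N$-system} is a countable family of multipliers
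\[
m_\theta(\xi)=\varphi_\theta\big(\ell_\theta(\xi'-c_\theta\xi_n),\,h_\theta\xi_n\big),\qquad c_\theta\in\R^d,\quad \ell_\theta,h_\theta>0,
\]
such that the $c_\theta$ take at most $N$ values, the $\varphi_\theta$ lie in a fixed bounded subset of $C_c^\infty(\R^n)$, and the supports of the $m_\theta$ overlap boundedly.
\end{definition}

We write $f_\theta=(m_\theta\wh f\,)^\vee$. The kernel of $m_\theta$ is
\begin{equation}\label{kernel}
m_\theta^\vee(x)=\ell_\theta^{-d}h_\theta^{-1}\varphi_\theta^\vee\big(x'/\ell_\theta,\ \pi_{c_\theta}(x)/h_\theta\big),
\end{equation}
which is concentrated on the plate $\theta^*=\{|x'|_\infty\le\ell_\theta,\ |\pi_{c_\theta}(x)|\le h_\theta\}$. Let $\chi_\ell$ be the multiple of $(1+|s|/\ell)^{-2n}$ with integral $1$ on $\R$, and set
\[
\chi_\theta(x)=\chi_{h_\theta}(\pi_{c_\theta}(x))\prod_{i=1}^d\chi_{\ell_\theta}(x_i),\qquad
X_\beta(f,u)=\sum_\theta\int|f_\theta|^2(\chi_\theta*u)^\beta .
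\]
Reproducing $f_\theta$ by a bump function equal to $1$ on the support of $m_\theta$ gives
\begin{equation}\label{locconst}
|f_\theta|^2\lesssim|f_\theta|^2*\chi_\theta .
\end{equation}

\begin{theorem}\label{weighted}
Fix an $N$-system. Let $2<p<\infty$, $q=(p/2)'$, $\frac12\le\beta\le\frac32$ and $\rho=\beta q$. Let $u\in L^\rho$ be bounded and nonnegative.
\begin{enumerate}
\item[(a)] If $2<\rho\le3$, then $X_\beta(f,u)\lesssim\big(\frac{L}{\rho-2}\big)^{1/q}\|f\|_p^2\|u^\beta\|_q$.
\item[(b)] If $1<\rho<2$, then $X_\beta(f,u)\lesssim_\rho N^{(2-\rho)/q}\|f\|_p^2\|u^\beta\|_q$.
\end{enumerate}
\end{theorem}

The explicit dependence on $\rho$ in (a) lets us reach $p=4$ through the following lemma.

\begin{lemma}\label{endpoint}
Let $a\in\{0,\frac12\}$. Suppose that a linear operator from scalar to $\ell^2$-valued functions has norm $\lesssim1$ on $L^2$, norm $\lesssim N$ on $L^8$, and norm
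\[
\lesssim(4-p)^{-a}\Big(\frac L{4-p}\Big)^{\frac12-\frac1p}\quad\text{on }L^p,\text{ uniformly for }3\le p<4 .
\]
Then its norm is $\lesssim_pL^{1/2-1/p}$ on $L^p$ for $2\le p<4$, and $\lesssim L^{a+1/2}$ on $L^4$.
\end{lemma}

\begin{proof}
For $2\le p\le3$, interpolate between $L^2$ and $L^3$. At $p_0=4-1/L$ the norm is $\lesssim L^{a+1/2}$. We have $\frac14=\frac{1-\vartheta}{p_0}+\frac\vartheta8$ with $\vartheta\lesssim1/L$, so $N^\vartheta\lesssim1$. The Riesz--Thorin theorem gives the bound on $L^4$.
\end{proof}

Fix a smooth function $\phi$ supported in $[\frac12,2]$ with $\sum_{k\in\Z}\phi(2^{-k}t)=1$ for $t>0$. Let $\Lambda_k$ be the operator with multiplier $\phi(2^{-k}\xi_n)$. If each $\wh g_j$ is supported in $\{\xi_n\ge0\}$, the Hilbert space valued Littlewood--Paley inequality in $x_n$ gives
\begin{equation}\label{LP}
\Big\|\big(\sum_j|g_j|^2\big)^{1/2}\Big\|_p\lesssim_p\Big\|\big(\sum_{j,k}|\Lambda_kg_j|^2\big)^{1/2}\Big\|_p ,
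\end{equation}
with a uniform constant for $3\le p\le4$.

\begin{proof}[Proof of the upper bound in Theorem \ref{smooth}]
Only $O(1)$ balls have radius at least $1/100$, and the Mikhlin theorem handles them. We split the others into $O(1)$ groups and rotate, so we may assume that they all lie within distance $1/10$ of the north pole. Then, for $\xi_n>0$,
\[
\psi_j(\xi/|\xi|)=\wt\psi_j\Big(\frac{\xi'/\xi_n-c_j}{r_j}\Big),
\]
where $c_j\in\R^d$ and the $\wt\psi_j$ lie in a bounded subset of $C_c^\infty(\R^d)$. The multipliers of $\Lambda_kT_j$ form an $N$-system: for $\theta=(j,k)$ take
\[
c_\theta=c_j,\qquad h_\theta=2^{-k},\qquad \ell_\theta=2^{-k}/r_j,\qquad \varphi_\theta(\eta)=\wt\psi_j(\eta'/\eta_n)\phi(\eta_n).
\]
By \eqref{LP}, duality and \eqref{locconst},
\[
\Big\|\big(\sum_j|T_jf|^2\big)^{1/2}\Big\|_p^2\lesssim_p\sup X_1(f,u),
\]
where the supremum is over bounded $u\ge0$ with $\|u\|_q\le1$. Note that $\frac1{2q}=\frac12-\frac1p$ and $q-2=\frac{4-p}{p-2}$. For $p>4$, Theorem \ref{weighted}(b) gives the constant $N^{1/2-2/p}$. For $3\le p<4$, part (a) gives the constant $(L/(4-p))^{1/2-1/p}$. The case $p=2$ is Plancherel's theorem. Lemma \ref{endpoint} with $a=0$ finishes the proof.
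\end{proof}

\section{Proof of the weighted estimate}\label{sec3}

Fix an $N$-system and a number $\kappa\ge1$. No constant below depends on $\kappa$. For $f\in L^2$ define a measure on the set of plates by
\[
\nu_f(\cP)=\sum_\theta\int_{\{y:\ y+\kappa\theta^*\in\cP\}}|f_\theta(y)|^2\,dy .
\]
Its total mass satisfies $\|\nu_f\|\lesssim\|f\|_2^2$, and $\nu_{f+g}\le2\nu_f+2\nu_g$.

A \emph{rectangle} will mean a product of a cube in $\R^d$ and an interval. We write $M_1$ and $M_2$ for the uncentered maximal operators in $x'$ and in $x_n$, and $M_S$ for the maximal operator over rectangles.

\subsection{Local orthogonality}

\begin{lemma}\label{local}
Let $R$ be a rectangle with center $a$ and side lengths $s_1,\dots,s_n$. Then
\[
\nu_f\{P:P\subset5R\}\lesssim\int|f(x)|^2\prod_{i=1}^n\Big(1+\frac{|x_i-a_i|^2}{s_i^2}\Big)^{-1}dx .
\]
\end{lemma}

\begin{proof}
Let $\Pi(x)=\prod_{i=1}^n(\ii+(x_i-a_i)/s_i)$ and $g=f/\Pi$. The right side is $\|g\|_2^2$. Expand
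\[
\Pi(y-z)=\sum_{A\subset\{1,\dots,n\}}\Pi_A(y)\prod_{i\in A}(-z_i/s_i),
\]
where $|\Pi_A|\lesssim1$ on $5R$. Then $f_\theta=\sum_A\Pi_A\cdot(K_{\theta,A}*g)$, with $K_{\theta,A}(z)=m_\theta^\vee(z)\prod_{i\in A}(-z_i/s_i)$.

If $y+\kappa\theta^*\subset5R$, then $y\in5R$, and $|z_i|\le5s_i$ for all $z\in\theta^*$. For such $\theta$, \eqref{kernel} gives $\|K_{\theta,A}\|_1\lesssim1$. Moreover, $\wh K_{\theta,A}$ is a multiple of a derivative of $m_\theta$, so it is supported in the support of $m_\theta$. Summing over these $\theta$, we get $\sum_\theta|\wh K_{\theta,A}|^2\lesssim1$, and Plancherel's theorem proves the lemma.
\end{proof}

\subsection{The packing condition}
For a plate $P$ and $v\in\R^d$, let $R_v(P)=I_P\times\pi_v(P)$. This is the smallest rectangle containing $P$ in the coordinates $(x',\pi_v(x))$.

\begin{definition}
A finite measure $\nu$ on the set of plates is \emph{packed} if
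\[
\nu\{P:R_v(P)\subset U\}\le|U|\quad\text{for all }v\in\R^d\text{ and all open }U\subset\R^n .
\]
\end{definition}

Let $\nu$ be packed, fix $v$, and suppose that $0\le a(P)\le H$ on $R_v(P)$ for every $P$. By outer regularity, $\nu\{a>\la\}\le|\{H>\la\}|$ for all $\la>0$. Hence, for $1<s<\infty$,
\begin{equation}\label{embed}
\|a\|_{L^s(\nu)}\le\|H\|_s,\qquad \int a\,d\nu\le\|\nu\|^{1/s}\|H\|_{s'} .
\end{equation}

We will use Journ\'e's covering lemma \cite{Jou} in the following form; see also \cite{RF}. Let $U$ be an open set of finite measure and let $\wt U=\{M_S\Id_U>1/2\}$. For a dyadic rectangle $I\times J\subset U$, let $\wh I$ be the largest dyadic cube containing $I$ with $\wh I\times J\subset\wt U$. Then
\begin{equation}\label{journe}
\sum|I\times J|\,\frac{\ell(I)}{\ell(\wh I)}\lesssim|U| ,
\end{equation}
where $\ell(\cdot)$ is the side length and the sum is over the dyadic rectangles in $U$ that are maximal in the second variable. The same holds with the two variables interchanged.

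\begin{lemma}\label{packing}
There is a constant $C$ such that $C^{-1}\nu_f$ is packed whenever $f\in L^2$ and $|f|\le1$.
\end{lemma}

\begin{proof}
The shear $x\mapsto(x',\pi_v(x))$ preserves measure and turns the system into one with slopes $c_\theta-v$. So we may assume $v=0$, and also $|U|<\infty$.

Let $\mathcal M$ be the set of maximal dyadic rectangles in $U$. Suppose $R_0(P)\subset U$. Take the dyadic rectangle $R'$ which contains the center of $P$ and whose sides are more than $1/4$ and at most $1/2$ times those of $R_0(P)$. Then $R'\subset R_0(P)\subset5R'$. Hence $P\subset5R$ for some $R\in\mathcal M$.

For $R=I\times J\in\mathcal M$, define $\wh I$ as above. Let $\wh J$ be the largest dyadic interval containing $J$ with $\wh I\times\wh J\subset\{M_S\Id_{\wt U}>1/2\}$. Put $U^*=\bigcup_{R\in\mathcal M}3\wh I\times3\wh J$. The strong maximal theorem gives $|U^*|\lesssim|U|$. We split $f$ into its parts on and off $U^*$, and apply Lemma \ref{local} to the second part. This gives
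\[
\nu_f\{P:R_0(P)\subset U\}\lesssim|U^*|+\sum_{R\in\mathcal M}|R|\Big(\frac{\ell(I)}{\ell(\wh I)}+\frac{|J|}{|\wh J|}\Big).
\]
The terms $|R|\ell(I)/\ell(\wh I)$ sum to $O(|U|)$ by \eqref{journe}. For the others, note that $\wh I\times J$ is maximal in $\wt U$ in the first variable, and that it determines $\wh J$. Distinct members of $\mathcal M$ with the same $\wh I\times J$ have disjoint cubes $I$, so their measures sum to at most $|\wh I\times J|$. Applying \eqref{journe} to $\wt U$, with the variables interchanged, bounds the remaining sum by $O(|\wt U|)=O(|U|)$.
\end{proof}

\subsection{The overlap of plates}
For a measure $\nu$ on the set of plates, put
\[
F_\nu=\int\frac{\Id_P}{|P|}\,d\nu(P).
\]

\begin{lemma}\label{L2}
If $\nu$ is packed and its plates have at most $N$ slopes, then $\|F_\nu\|_2^2\lesssim L\|\nu\|$.
\end{lemma}

\begin{proof}
We have $\|F_\nu\|_2^2\le2\int D\,d\nu$, where
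\[
D(P)=\int_{\{P':\ \ell(I_{P'})\le\ell(I_P)\}}\frac{|P\cap P'|}{|P||P'|}\,d\nu(P').
\]
Fix a slope $v$. For a cube $I\subset\R^d$ with rational vertices, let
\[
b(I,t)=\frac1{|I|}\int_{\{P':\ I_{P'}\subset I\}}\frac{\Id_{\pi_v(P')}(t)}{|\pi_v(P')|}\,d\nu(P'),\qquad B(x',t)=\sup_{I\ni x'}b(I,t).
\]

\emph{Step 1: if $P$ has slope $v$, then $D(P)\lesssim M_2B$ on $R_v(P)$.} Let $x$ be uniformly distributed in a plate $P'$ of slope $c$. Then $\pi_v(x)=\pi_c(x)+(v-c)\cdot x'$ is a sum of $n$ independent variables, uniformly distributed on intervals of total length $|\pi_v(P')|$. Its density is therefore at most $n/|\pi_v(P')|$, and
\[
\frac{|P\cap P'|}{|P'|}\le n\,\frac{|\pi_v(P)\cap\pi_v(P')|}{|\pi_v(P')|}.
\]
Only plates with $I_{P'}\subset3I_P$ contribute to $D(P)$. Choose a rational cube $I$ with $3I_P\subset I\subset4I_P$. Since $|P|=|I_P||\pi_v(P)|$, we get $D(P)\lesssim\langle b(I,\cdot)\rangle_{\pi_v(P)}$, which proves the claim.

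\emph{Step 2: $\|B\|_s\lesssim s\|\nu\|^{1/s}$, uniformly for $2\le s<\infty$.} By monotone convergence we may use only finitely many cubes. Then $B=\sum_Ib(I,t)\Id_{E_I}(x',t)$ for disjoint sets $E_I\subset I\times\R$. Take $g\ge0$ with $\|g\|_{s'}=1$, and put
\[
g_I(t)=\frac1{|I|}\int_{\R^d}(g\Id_{E_I})(z,t)\,dz,\qquad G(x',t)=\sum_I\Id_I(x')g_I(t).
\]
For every $w\ge0$ we have $\int Gw\le\int g\,M_1w$. Since $M_1$ is bounded on $L^s$ uniformly for $s\ge2$, it follows that $\|G\|_{s'}\lesssim1$. By Fubini's theorem,
\[
\int Bg=\int\Big\langle\sum_{I\supset I_P}g_I\Big\rangle_{\pi_v(P)}\,d\nu(P).
\]
The integrand is at most $M_2G$ at every point of $R_v(P)$. By \eqref{embed},
\[
\int Bg\le\|\nu\|^{1/s}\|M_2G\|_{s'}\lesssim s\|\nu\|^{1/s}.
\]

\emph{Step 3.} The two steps and \eqref{embed} show that the integral of $D^s$ over the plates of slope $v$ is at most $(Cs)^s\|\nu\|$. Sum over $v$ and use H\"older's inequality to get $\int D\,d\nu\le CsN^{1/s}\|\nu\|$. Now take $s=2L$.
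\end{proof}

\begin{lemma}\label{Ls}
Under the same hypotheses, $\|F_\nu\|_s\lesssim_sN^{1-2/s}\|\nu\|^{1/s}$ for $2<s<\infty$.
\end{lemma}

\begin{proof}
For real $N\ge1$, let $\mathcal A(N)$ be the best constant in $\|F_\nu\|_s\le\mathcal A(N)\|\nu\|^{1/s}$ over packed measures with at most $N$ slopes. If there is a single slope, we shear it to $0$, and \eqref{embed} gives
\[
\int F_\nu g=\int\langle g\rangle_P\,d\nu\le\|\nu\|^{1/s}\|M_Sg\|_{s'}\qquad(g\ge0).
\]
Thus $\mathcal A(1)\lesssim_s1$ and $\mathcal A(N)\lesssim_sN$. We will also use that a packed measure stays packed when each plate is replaced by a plate containing it.

Let $K$ be a large integer, and suppose that the set $V$ of slopes has $K<\#V\le N$. For $c\in V$, let $r_c$ be the distance from $c$ to its $K$th nearest neighbor in $V\setminus\{c\}$. The open ball $B(c,r_c)$ contains at most $K$ points of $V$, and its closure contains more than $K$. This has two consequences.
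\begin{enumerate}
\item[(i)] The balls $B(c,r_c/2)$ overlap at most $K$ times. Indeed, if some of them share a point, their centers all lie in $B(c,r_c)$ for the center $c$ with the largest radius.
\item[(ii)] There is $V'\subset V$ with $\#V'\le N/K$ such that every $c\in V$ is within $2r_c$ of some $c'\in V'$. To see this, select disjoint closed balls $\overline B(c,r_c)$ greedily, in order of increasing radius.
\end{enumerate}

Fix a Schwartz function $\Phi\ge\Id_{[-1,1]^n}$ with $\wh\Phi$ supported in the unit ball. For $P=y+\{|x'|_\infty\le\ell,\ |\pi_c(x)|\le h\}$, let
\[
\Phi_P(y+x)=|P|^{-1}\Phi(x'/\ell,\pi_c(x)/h).
\]
Then $\Phi_P\ge\Id_P/|P|$, and $\wh\Phi_P$ is supported in $\{|\xi'-c\xi_n|\le1/\ell\}$. Fix $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-4,4]$, and write $\Phi_P=\Phi_P^{\rm lo}+\Phi_P^{\rm hi}$, where $\wh{\Phi^{\rm lo}_P}=\eta(\ell r_c\xi_n)\wh\Phi_P$.

\emph{The low part.} Let $P^\circ$ be $P$ with $h$ replaced by $h+\ell r_c$. Rescaling gives
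\begin{equation}\label{lo}
|\Phi^{\rm lo}_P|\lesssim\sum_{i\ge0}2^{-i}\frac{\Id_{2^iP^\circ}}{|2^iP^\circ|}.
\end{equation}
By (ii), $P^\circ$ lies in a concentric plate of comparable measure whose slope is in $V'$. Therefore
\[
\Big\|\int\Phi_P^{\rm lo}\,d\nu\Big\|_s\le C_0\,\mathcal A(N/K)\|\nu\|^{1/s},
\]
where $C_0$ depends only on $n$.

\emph{The high part.} Let $\nu_c$ be the part of $\nu$ with slope $c$, and let $G_c=\int\Phi_P^{\rm hi}\,d\nu_c$. The bound \eqref{lo}, its analogue for $\Phi_P$, and $\mathcal A(1)\lesssim_s1$ give $\|G_c\|_s\lesssim_s\|\nu_c\|^{1/s}$. Also, $\wh G_c$ is supported in $\{|\xi'-c\xi_n|\le r_c|\xi_n|/4\}$. Hence $G_c=Q_cG_c$, where $Q_c$ has multiplier $\psi((\xi'/\xi_n-c)/r_c)$, and $\psi$ is a fixed real bump function supported in $B(0,1/2)$ and equal to $1$ on $B(0,1/4)$.

Each $Q_c$ is conjugate, by a linear change of variables, to one fixed Calder\'on--Zygmund operator. So the map $g\mapsto(Q_cg)_{c\in V}$, with values in functions on $\R^n\times V$, has weak type $(1,1)$ norm $\lesssim N$. By (i), its $L^2$ norm is $\lesssim K^{1/2}$. By Marcinkiewicz interpolation, its $L^{s'}$ norm is $\lesssim_sK^{1/s}N^{1-2/s}$. Duality gives
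\[
\Big\|\sum_cG_c\Big\|_s\lesssim_sK^{1/s}N^{1-2/s}\Big(\sum_c\|G_c\|_s^s\Big)^{1/s}\lesssim_sKN^{1-2/s}\|\nu\|^{1/s}.
\]

If $\#V\le K$ we use $\mathcal A(K)\lesssim_sK$ instead. Thus for all $N>K$,
\[
\mathcal A(N)\le C_0\,\mathcal A(N/K)+C_sKN^{1-2/s}.
\]
Choose $K$ with $C_0K^{-(1-2/s)}\le\frac12$ and iterate.
\end{proof}

\subsection{Proof of Theorem \ref{weighted}}
Since $\chi_\theta\lesssim\sum_{i\ge0}2^{-in}|2^i\theta^*|^{-1}\Id_{2^i\theta^*}$ and $\frac12\le\beta\le\frac32$, we have
\[
(\chi_\theta*u)(y)^\beta\lesssim\sum_{i\ge0}2^{-i}\langle u\rangle_{y+2^i\theta^*}^\beta .
\]
It therefore suffices to bound $\int\langle u\rangle_P^\beta\,d\nu_f$, uniformly in $\kappa$.

Let $g\in L^2$ with $|g|\le1$, and let $w\ge0$. Let $\nu$ be the restriction of $\nu_g$ to $\{P:\langle w\rangle_P>\la\}$, so that $\la\|\nu\|\le\int wF_\nu$. By H\"older's inequality and Lemmas \ref{packing}, \ref{L2} and \ref{Ls},
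\begin{equation}\label{weak}
\|\nu\|\lesssim L\la^{-2}\|w\|_2^2,\qquad \|\nu\|\lesssim_\sigma N^{2-\sigma}\la^{-\sigma}\|w\|_\sigma^\sigma\quad(1<\sigma<2).
\end{equation}

Let $\cP_\la=\{P:\langle u\rangle_P>\la\}$. In case (a), apply the first estimate to $w=u\Id_{\{u>\la/2\}}$, at level $\la/2$. In case (b), fix $1<\sigma_0<\rho<\sigma_1<2$. Apply the second estimate, at level $\la/2$, to $u\Id_{\{u>N\la\}}$ with $\sigma_0$ and to $u\Id_{\{u\le N\la\}}$ with $\sigma_1$. We obtain $\nu_g(\cP_\la)\lesssim\mu_\la$, where
\[
\mu_\la=L\la^{-2}\int_{\{u>\la/2\}}u^2\quad\text{in case (a)},\qquad
\mu_\la=C_\rho N^2\int\min_{i=0,1}\Big(\frac u{N\la}\Big)^{\sigma_i}\quad\text{in case (b)}.
\]
From now on $\la$ runs over $2^\Z$. Summing geometric series gives
\begin{equation}\label{musum}
\sum_\la\la^\rho\mu_\la\lesssim\frac L{\rho-2}\int u^\rho\quad\text{in case (a)},\qquad
\sum_\la\la^\rho\mu_\la\lesssim_\rho N^{2-\rho}\int u^\rho\quad\text{in case (b)}.
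\end{equation}

Let $f^*$ be the decreasing rearrangement of $|f|$. If $\mu_\la=0$, then $\cP_\la$ is empty. Otherwise split $f$ at the height $a=f^*(\mu_\la)$. The estimate just proved applies to the bounded part, and the total mass bound applies to the rest. Thus
\[
\nu_f(\cP_\la)\lesssim a^2\mu_\la+\int_{\{|f|>a\}}|f|^2\lesssim\int_0^{\mu_\la}f^*(t)^2\,dt .
\]
Consequently,
\begin{equation}\label{rearr}
\int\langle u\rangle_P^\beta\,d\nu_f\lesssim\sum_\la\la^\beta\nu_f(\cP_\la)\lesssim\int_0^\infty f^*(t)^2\sum_{\la:\ \mu_\la>t}\la^\beta\,dt .
\end{equation}
The inner sum is comparable to its largest term, so it is $\lesssim(\sum_{\la:\,\mu_\la>t}\la^\rho)^{1/q}$. By H\"older's inequality, the right side of \eqref{rearr} is $\lesssim\|f\|_p^2(\sum_\la\la^\rho\mu_\la)^{1/q}$. Together with \eqref{musum}, this proves the theorem. \qed

\begin{remark}\label{lorentz}
Take $\beta=1$. By \eqref{weak}, the estimate \eqref{rearr} also holds with $\mu_\la=L\la^{-2}\|u\|_2^2$. The inner sum is then $\lesssim L^{1/2}\|u\|_2t^{-1/2}$. Hence, in the setting of Theorem \ref{smooth},
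\[
\Big\|\big(\sum_j|T_jf|^2\big)^{1/2}\Big\|_4\lesssim(\log N)^{1/4}\|f\|_{L^{4,2}} .
\]
\end{remark}

\section{Proof of the sharp-cutoff estimates}\label{sec4}

We decompose each sector into Whitney pieces and reassemble them along lines, where no loss in $N$ occurs.

\subsection{An inequality on the line}
Here $\chi_\ell$ is as in Section \ref{sec2} with $n=2$, so it decays to order $4$.

\begin{lemma}\label{heat}
Let $\Psi:[0,\infty)\to[0,\infty)$ be continuous and increasing, and smooth on $(0,\infty)$ with $\Psi''<0$. Suppose that
\begin{equation}\label{Psi}
\Psi(s)+\frac{\Psi'(s)^2}{|\Psi''(s)|}\le\sum_\beta a_\beta s^\beta\qquad(s>0),
\end{equation}
where the sum is finite, $a_\beta\ge0$ and $\frac12\le\beta\le\frac32$. Let $\ell_i=2^i\ell_0$, and let $g=\sum_ig_i$ be a finite sum of Schwartz functions on $\R$ with $\wh g_i$ supported in $\{\frac14\le\ell_i|\eta|\le4\}$. Then for all bounded $u\ge0$,
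\[
\int|g|^2\Psi(u)\lesssim\sum_\beta a_\beta\sum_i\int|g_i|^2(\chi_{\ell_i}*u)^\beta ,
\]
with an absolute constant.
\end{lemma}

\begin{proof}
By dominated convergence we may replace $u$ by $e^{\e\partial_x^2}u+\e$. So assume that $u$ is bounded away from $0$ and has bounded derivatives. Let $G=e^{t\partial_x^2}g$ and $U=e^{t\partial_x^2}u$. Then
\begin{align*}
(\partial_x^2-\partial_t)\big(|G|^2\Psi(U)\big)
&=2|G_x|^2\Psi(U)+4\operatorname{Re}(\overline GG_x)\Psi'(U)U_x+|G|^2\Psi''(U)U_x^2\\
&\le|G_x|^2\Big(2\Psi(U)+\frac{4\Psi'(U)^2}{|\Psi''(U)|}\Big).
\end{align*}
Integrate in $x$ and $t$. Since $\|G(\cdot,t)\|_2\to0$ as $t\to\infty$, we get
\begin{equation}\label{bellman}
\int|g|^2\Psi(u)\le4\sum_\beta a_\beta\int_0^\infty\!\!\int t|G_x|^2U^\beta\,dx\,\frac{dt}t .
\end{equation}

Put $\tau_i=\sqrt t/\ell_i$ and $\chi_i^\sharp(x)=\ell_i^{-1}(1+|x|/\ell_i)^{-10}$. In the variable $\zeta=\ell_i\eta$, the operator $\sqrt t\,\partial_xe^{t\partial_x^2}$ has symbol $2\pi\ii\tau_i\zeta e^{-4\pi^2\tau_i^2\zeta^2}$. On $\frac15\le|\zeta|\le5$, this symbol and its derivatives are $O(\tau_ie^{-\tau_i^2})$. Hence
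\[
\sqrt t\,|\partial_xe^{t\partial_x^2}g_i|\lesssim\tau_ie^{-\tau_i^2}\,\chi_i^\sharp*|g_i| .
\]
Since $\sum_i(\tau_ie^{-\tau_i^2})^{1/4}\lesssim1$, the Cauchy--Schwarz inequality gives
\[
t|G_x|^2\lesssim\sum_i\tau_i^{7/4}e^{-\tau_i^2}\,\chi_i^\sharp*|g_i|^2 .
\]

Let $W_i=\chi_{\ell_i}*u$. The heat kernel at time $t$ is $\lesssim\tau_i^{-1}(1+\tau_i)^4\chi_{\ell_i}$, so $U\lesssim\tau_i^{-1}(1+\tau_i)^4W_i$. Also $W_i(x+z)\le(1+|z|/\ell_i)^4W_i(x)$, so $\chi_i^\sharp*W_i^\beta\lesssim W_i^\beta$. Therefore
\[
\int t|G_x|^2U^\beta\,dx\lesssim\sum_i\tau_i^{7/4-\beta}(1+\tau_i)^6e^{-\tau_i^2}\int|g_i|^2W_i^\beta .
\]
Because $\frac74-\beta\ge\frac14$, each coefficient has bounded integral against $dt/t$. Now use \eqref{bellman}.
\end{proof}

\subsection{Sectors in the plane}

\begin{proof}[Proof of the upper bound in Theorem \ref{sharp}]
Cut the circle into eight equal arcs and treat each separately. After a rotation, and with $N$ replaced by at most $2N$, we may assume that $S_j$ has multiplier $\Id_{\{\xi_2>0\}}\Id_{(a_j,b_j)}(\xi_1/\xi_2)$, where the intervals $(a_j,b_j)$ are disjoint and have lengths $r_j$.

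Choose a smooth function $\gamma$ with $\gamma(t)+\gamma(1-t)=1$ and $\gamma=0$ on $[\frac23,\infty)$. Then $\Id_{(0,1)}(t)$ is the sum of $\sum_{i\ge0}\gamma(t)\phi(2^it)$ and its reflection under $t\mapsto1-t$. Taking $t=(\xi_1/\xi_2-a_j)/r_j$, we get a splitting $S_j=S_j^-+S_j^+$. By symmetry it suffices to treat the first part $S_j^-$.

We have $\Lambda_kS_j^-f=\sum_{i\ge0}f_{(j,k,i)}$, where for $\theta=(j,k,i)$,
\[
m_\theta(\xi)=\gamma(t)\phi(2^it)\phi(2^{-k}\xi_2).
\]
These multipliers overlap boundedly and form an $N$-system, with
\[
c_\theta=a_j,\quad h_\theta=2^{-k},\quad \ell_\theta=2^{i-k}/r_j,\quad \varphi_\theta(\eta)=\gamma(2^{-i}\eta_1/\eta_2)\phi(\eta_1/\eta_2)\phi(\eta_2).
\]

Fix $j$ and $k$, and let $g$ be a finite partial sum of $\sum_if_{(j,k,i)}$. Write $h=2^{-k}$, and let $*_2$ denote convolution in $x_2$. Since $\wh g$ is supported in $\{|\xi_2|\le2/h\}$, we have $|g|^2\lesssim|g|^2*_2\chi_h$. If $\Psi$ is as in Lemma \ref{heat}, Jensen's inequality gives
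\[
\int|g|^2\Psi(u)\lesssim\int|g|^2\Psi(\chi_h*_2u).
\]
On each line $s\mapsto(s,x_2-a_js)$, the function $f_\theta$ has frequencies $\xi_1-a_j\xi_2\in[\frac1{4\ell_\theta},\frac4{\ell_\theta}]$. Convolving $\chi_h*_2u$ with $\chi_{\ell_\theta}$ along these lines produces exactly $\chi_\theta*u$. We apply Lemma \ref{heat} on each line, integrate in $x_2$, let the partial sums converge in $L^2$, and sum over $j$ and $k$. With $\mathcal Gf=(\sum_{j,k}|\Lambda_kS_j^-f|^2)^{1/2}$, the result is
\begin{equation}\label{master}
\int(\mathcal Gf)^2\Psi(u)\lesssim\sum_\beta a_\beta X_\beta(f,u).
\end{equation}
By \eqref{LP}, it is enough to estimate $\mathcal Gf$. Let $q=(p/2)'$.

\smallskip
\emph{Case 1: $3\le p<4$.} Take $\beta=(q+2)/(2q)\in[\frac56,1)$ and $\Psi(s)=s^\beta$. Then \eqref{Psi} holds with the single coefficient $a_\beta=(1-\beta)^{-1}$. Both $1-\beta$ and $\beta q-2$ are comparable to $4-p$. For bounded $w\ge0$ in $L^q$, take $u=w^{1/\beta}$. Then \eqref{master} and Theorem \ref{weighted}(a) give
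\[
\int(\mathcal Gf)^2w\lesssim\frac1{4-p}\Big(\frac L{4-p}\Big)^{1/q}\|f\|_p^2\|w\|_q .
\]
By duality, $\|\mathcal Gf\|_p\lesssim(4-p)^{-1/2}(L/(4-p))^{1/2-1/p}\|f\|_p$.

\smallskip
\emph{Case 2: $4<p<\infty$.} Choose $0<\e\le\frac12$ with $(1\pm\e)q\in(1,2)$, and define $\Psi$ by
\[
\Psi(0)=0,\qquad \Psi'(s)=1+\frac1{1+(Ns)^\e}.
\]
Then $s\le\Psi(s)\le2s$ and $-\Psi''(s)=\e s^{-1}(Ns)^\e(1+(Ns)^\e)^{-2}$. So \eqref{Psi} holds with the two exponents $\beta=1\pm\e$ and $a_\beta=C_\e N^{\beta-1}$. Take $u=\Id_E$ with $|E|<\infty$. By \eqref{master} and Theorem \ref{weighted}(b),
\[
\int_E(\mathcal Gf)^2\lesssim_p\sum_{\beta=1\pm\e}N^{\beta-1}N^{2/q-\beta}\|f\|_p^2|E|^{1/q}=2N^{1-4/p}\|f\|_p^2|E|^{1/q}.
\]
Thus $\mathcal G$ has weak type $(p,p)$ with norm $\lesssim_pN^{1/2-2/p}$, for every $p\in(4,\infty)$. The power of $N$ is affine in $1/p$, so Marcinkiewicz interpolation gives the strong type bound with the same power.

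\smallskip
The case $p=2$ is again Plancherel's theorem. Lemma \ref{endpoint} with $a=\frac12$ completes the proof.
\end{proof}

\subsection{Polyhedrons}
The next lemma is the standard argument of Marcinkiewicz--Zygmund and Meyer; compare \cite{Fef}. We use it again in the Appendix. For $\om\in\ZS^1$, let $\om^\perp$ be its counterclockwise rotation by $\pi/2$, and let $H_\om$ be the Fourier projection to $\{\xi\cdot\om^\perp>0\}$.

\begin{lemma}\label{meyer}
Let $2\le p<\infty$. Suppose that \eqref{general} holds with constant $A$ for linear operators $S_1,\dots,S_N$. Then for every finite family $\{g_\alpha\}$ in $L^2\cap L^p$ and all indices $j(\alpha)$,
\begin{equation}\label{MZ}
\Big\|\big(\sum_\alpha|S_{j(\alpha)}g_\alpha|^2\big)^{1/2}\Big\|_p\lesssim_pA\Big\|\big(\sum_\alpha|g_\alpha|^2\big)^{1/2}\Big\|_p .
\end{equation}
If $S_j$ is the sharp projection for an arc of $\ZS^1$ that runs counterclockwise from $\om_j$, then \eqref{MZ} also holds with $H_{\om_j}$ in place of $S_j$.
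\end{lemma}

\begin{proof}
Let $f=\sum_\alpha\pm g_\alpha$ with independent random signs. The expectation of $\sum_j|S_jf|^2$ is $\sum_{j,\alpha}|S_jg_\alpha|^2$. So \eqref{MZ} follows from \eqref{general} and the inequalities of Jensen and Khintchine.

For the second claim, apply \eqref{MZ} to the functions $e^{2\pi\ii R\om_{j(\alpha)}\cdot x}g_\alpha$. As $R\to\infty$, the indicator of the $j$th sector translated by $-R\om_j$ tends almost everywhere to that of $\{\xi\cdot\om_j^\perp>0\}$. Now use Plancherel's theorem, and Fatou's lemma along a subsequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Any $N$ points of $\ZS^1$ are the initial points of disjoint arcs. By Theorem \ref{sharp} and Lemma \ref{meyer}, the map $(g_j)\mapsto(H_{\om_j}g_j)$ therefore has norm $\lesssim\log N$ on $L^4(\R^2;\ell^2)$, for any $\om_1,\dots,\om_N$, distinct or not.

The same bound holds for projections to $N$ arbitrary convex sectors. Indeed, the part of such a sector in $\{\xi_2>0\}$ has indicator $\Id_{\{\xi_2>0\}}(\Id_{\{\xi_1>a\xi_2\}}-\Id_{\{\xi_1>b\xi_2\}})$ for some $-\infty\le a\le b\le\infty$, and similarly in $\{\xi_2<0\}$.

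There are $N\lesssim\de^{1-n}$ polyhedrons. Choose $\psi_j$ equal to $1$ on $\De_j$ and supported in a ball of radius $2C\de$. These balls overlap boundedly. We have $S_j=Q_j^1\cdots Q_j^kT_j$, where $Q_j^i$ is the projection to the intersection of those half-spaces defining the cone over $\De_j$ whose normals lie on the $i$th circle. The operator $Q_j^i$ acts only in the plane of that circle, as the identity or as the projection to a convex sector. Apply the previous bound $k$ times, using Fubini's theorem, and then apply Theorem \ref{smooth}.
\end{proof}

\appendix
\section{Examples}

Let $N\ge100$, and let $\om_1,\dots,\om_N$ be equally spaced on $\ZS^1$. We use the following observation twice. If $G\ge0$ on $\R^2$, then
\begin{equation}\label{annuli}
\int_{\{r\le|y|<4r\}}G\ge ar\ \text{ for all }1\le r\le\tfrac12N^{1/2}\quad\Longrightarrow\quad\|G\|_2^2\gtrsim a^2\log N .
\end{equation}
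This follows from the Cauchy--Schwarz inequality on the disjoint annuli with $r=4^i$.

\subsection{Proof of Theorem \ref{lower}}
Write $x=(y,z)\in\R^2\times\R^{n-2}$, with the great circle in the $y$-plane. Let $\Phi$ be a Schwartz function on $\R$ such that $\wh\Phi\ge0$ has integral $1$ and is supported in $[-\frac1{10},\frac1{10}]$. Then $|\Phi|\ge\frac12$ on $[-1,1]$. Let $\zeta(z)$ be a nonzero Schwartz function with Fourier support in $B(0,\frac1{10N})$; if $n=2$, take $\zeta=1$. For $R\in[N^{1/2},N]$, put
\begin{align*}
g_{j,R}(x)&=R^{-1/2}e^{2\pi\ii N\om_j\cdot y/R}\,\Phi\Big(\frac{N\om_j\cdot y}R\Big)\Phi\Big(\frac{\om_j^\perp\cdot y}R\Big)\zeta(z),\\
f_{j,R}(x)&=\big(1-e^{8\pi\ii\,\om_j^\perp\cdot y/R}\big)g_{j,R}(x).
\end{align*}
On the Fourier support of $g_{j,R}$, the tangent of the angle to $\om_j$ is at most $0.2/(0.9N)$, so $\psi_j=1$ there. After translation by $4\om_j^\perp/R$, this tangent is at least $3.9/(1.1N)>\tan(\pi/N)$, so $\psi_j=0$ there. Thus
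\[
T_jf_{j,R}=g_{j,R}.
\]

The functions $g_{j,R}$ pile up at $y=0$, while the $f_{j,R}$ vanish there. More precisely,
\[
|f_{j,R}|^2\lesssim\frac{|\zeta|^2}R\min\Big(1,\frac{|y|}R\Big)^2\Big(1+\frac{N|\om_j\cdot y|}R\Big)^{-2}\Big(1+\frac{|y|}R\Big)^{-4}.
\]
By the equal spacing, $\sum_j(1+N|\om_j\cdot y|/R)^{-2}\lesssim1+R/|y|$. Hence
\begin{equation}\label{fupper}
\sum_j|f_{j,R}|^2\lesssim|\zeta(z)|^2\min\Big(\frac{|y|}{R^2},\frac{R^3}{|y|^4}\Big).
\end{equation}

Let $p=4$, and let $R$ run over the powers of $2$ in $[N^{1/2},N]$. The sum of \eqref{fupper} over $R$ is $\lesssim|\zeta|^2\min(N^{-1/2},|y|^{-1},N^3|y|^{-4})$. So
\[
\Big\|\big(\sum_{j,R}|f_{j,R}|^2\big)^{1/2}\Big\|_4^4\lesssim\|\zeta\|_4^4\log N .
\]
On the other hand, let $1\le r\le\frac12N^{1/2}$. We have $|g_{j,R}|^2\gtrsim R^{-1}|\zeta|^2$ on the rectangle
\[
\{|\om_j\cdot y|\le R/N,\ r\le\om_j^\perp\cdot y\le2r\},
\]
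which has area $2rR/N$ and lies in $\{r\le|y|<4r\}$. Summing over the $N$ values of $j$ and the $\sim\log N$ values of $R$, we can apply \eqref{annuli} with $a\sim|\zeta(z)|^2\log N$. This gives
\[
\Big\|\big(\sum_{j,R}|g_{j,R}|^2\big)^{1/2}\Big\|_4^4\gtrsim\|\zeta\|_4^4(\log N)^3 .
\]
By \eqref{MZ} for the operators $T_j$, the best constant is $\gtrsim(\log N)^{1/2}$.

For $p>4$, use only $R=N$. By \eqref{fupper}, $\|(\sum_j|f_{j,N}|^2)^{1/2}\|_p\lesssim N^{-1/2+2/p}\|\zeta\|_p$. Since $\sum_j|g_{j,N}|^2\gtrsim|\zeta|^2$ for $|y|\le1$, \eqref{MZ} gives the lower bound $N^{1/2-2/p}$. \qed

\subsection{Sharp cutoffs for $p\ge4$}
Consider a partition of $\ZS^1$ into $N$ equal arcs. For $p>4$, Theorem \ref{lower} applies to their indicator functions.

For $p=4$, let the arcs begin at the points $\om_j$. Let $g_j$ be the indicator function of
\[
\{y:\ |\om_j\cdot y|\le1,\ 0\le\om_j^\perp\cdot y\le N\}.
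\]
Then $\sum_j|g_j|^2\lesssim N(1+|y|)^{-1}\Id_{\{|y|\le2N\}}$, so $\|(\sum_j|g_j|^2)^{1/2}\|_4^4\lesssim N^2\log N$. If $|\om_j\cdot y|\le1$ and $\om_j^\perp\cdot y=-t$ with $0<t\le N^{1/2}$, then
\[
|H_{\om_j}g_j(y)|=\frac1{2\pi}\log\frac{N+t}t\ge\frac{\log N}{4\pi}.
\]
Hence \eqref{annuli} applies to $G=\sum_j|H_{\om_j}g_j|^2$ with $a\sim N(\log N)^2$, and gives $\|G\|_2^2\gtrsim N^2(\log N)^5$. By Lemma \ref{meyer}, the best constant in $L^4$ is $\gtrsim\log N$.

\subsection{The range $2\le p<4$}
Here the lower bound $(\log N)^{1/2-1/p}$ is known. For smooth projections in the plane it is part of \cite[Theorem A]{ADHPR}. It carries over to $\R^n$ by centering the balls on a great circle and testing on functions that vary slowly in the remaining $n-2$ variables. For sharp projections, Lemma \ref{meyer} reduces it to the same lower bound for $(g_j)\mapsto(H_{\om_j}g_j)$. That bound is Fefferman's argument \cite{Fef}, applied to a Besicovitch set of measure $O(1/\log N)$; see \cite[Section 8]{ADHPR}.

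This completes the proofs of Theorems \ref{smooth} and \ref{sharp}.

\begin{thebibliography}{ADHPR}

\bibitem[ADHPR]{ADHPR} N. Accomazzo, F. Di Plinio, P. Hagelstein, I. Parissis and L. Roncal, \emph{Directional square functions}, Anal. PDE \textbf{16} (2023), 1651--1699.

\bibitem[ASV]{ASV} A. Alfonseca, F. Soria and A. Vargas, \emph{An almost-orthogonality principle in $L^2$ for directional maximal functions}, Contemp. Math. \textbf{320} (2003), 1--7.

\bibitem[CWW]{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. \textbf{60} (1985), 217--246.

\bibitem[C]{Cor} A. C\'ordoba, \emph{Geometric Fourier analysis}, Ann. Inst. Fourier (Grenoble) \textbf{32} (1982), no. 3, 215--226.

\bibitem[DP1]{DP} F. Di Plinio and I. Parissis, \emph{Maximal subspace averages}, arXiv:2107.02109.

\bibitem[DP2]{DPs} F. Di Plinio and I. Parissis, \emph{Maximal directional singular integrals}, arXiv:2610.02483.

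\bibitem[CF]{Fef} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. \textbf{94} (1971), 330--336.

\bibitem[RF]{RF} R. Fefferman, \emph{Harmonic analysis on product spaces}, Ann. of Math. \textbf{126} (1987), 109--130.

\bibitem[GW]{GW} S. Gan and S. Wu, \emph{Square function estimates for conical regions}, arXiv:2203.12155.

\bibitem[J]{Jou} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. \textbf{96} (1986), 593--598.

\bibitem[KL]{KL} G. Karagulyan and M. T. Lacey, \emph{Rubio de Francia Littlewood Paley inequalities and directional maximal functions}, arXiv:math/0404028.

\bibitem[K]{Katz} N. H. Katz, \emph{Maximal operators over arbitrary sets of directions}, Duke Math. J. \textbf{97} (1999), 67--79.

\bibitem[PV]{PV} S. Petermichl and A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. \textbf{112} (2002), 281--305.

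\bibitem[RdF]{RdF} J. L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 2, 1--14.

\end{thebibliography}

\end{document}
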